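\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Distributive varieties of associative algebras]{Distributive varieties of associative algebras over an infinite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1976, Anan'in and Kemer described the varieties of associative algebras over a field of characteristic zero whose subvarieties form a distributive lattice. We give such a description over every infinite field of positive characteristic, including characteristics $2$ and $3$. This completes the solution of Bokut's problem for associative algebras over infinite fields.
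\end{abstract}

\maketitle

\section{Background and overview}

The subvarieties of a variety $\mathbf V$ of rings or linear algebras form a modular lattice $\mathfrak L(\mathbf V)$. When this lattice obeys the distributive law, $\mathbf V$ itself is called \textit{distributive}. Bokut included the following problem in the 1976 edition of the Dniester Notebook.

\begin{problem}[{\cite[Problem~1.179]{Dniester}}]
\label{Pr}
Characterize the distributive varieties of rings and algebras by their identities.
\end{problem}

The basic result is due to Anan'in and Kemer~\cite{AK}. Over a field of characteristic zero, a variety of associative algebras is distributive if and only if it satisfies an identity
\begin{equation}
\label{AK}
\lambda[x,y]y+\mu y[x,y]\approx0,\qquad(\lambda,\mu)\ne(0,0),
\end{equation}
where $[x,y]=xy-yx$. The corresponding lattices were studied in detail by Vladimirova and Drensky~\cite{VD}. Later work treats alternative algebras (Martirosyan~\cite{Mar}), Novikov algebras (Dotsenko and Zhakhayev~\cite{DoZ}), bicommutative algebras (Drensky and Zhakhayev~\cite{DrZ}) and transposed Poisson algebras (Mashurov~\cite{Mas}).

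All these papers assume characteristic zero. There a variety is distributive exactly when the multilinear components of its free algebra are multiplicity-free modules over the symmetric groups. In positive characteristic this criterion fails: multilinear identities no longer determine a variety, and a module with repeated composition factors may have a distributive submodule lattice. Partial results are known for rings; see Volkov~\cite{Vol} for associative rings and Ananichev~\cite{Ana} for Lie rings. To our knowledge, however, the distributive varieties of associative algebras have not been described over any field of positive characteristic.

We solve Problem~\ref{Pr} for associative algebras over every infinite field of characteristic $p>0$. The answer differs from that of Anan'in and Kemer for each $p$. In particular, for $p>3$ there are $(p-1)/2$ new obstructions to distributivity, all of degree $p$. Finite fields and rings are not considered here.

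Section~\ref{S:main} states the classification and some consequences. Section~\ref{S:prelim} sets up the tools. In Section~\ref{S:small}, we find the identities that distributivity forces in small degrees. Section~\ref{S:dist} shows that no obstruction occurs in higher degrees, and Section~\ref{S:proof} completes the proofs.

\section{Our main result}
\label{S:main}

From now on, $K$ is an infinite field of characteristic $p>0$. Algebras are associative $K$-algebras, not necessarily unital. We write $\var\Sigma$ for the variety of all algebras on which the polynomials in $\Sigma$ vanish. Let
\[
s_j(y_1,\dots,y_j):=\sum_{\sigma\in S_j}\sgn(\sigma)\,y_{\sigma(1)}\cdots y_{\sigma(j)}
\]
be the standard polynomial, and put
\[
c:=xyz+yzx+zxy,\qquad s:=s_3(x,y,z),\qquad\Xi:=K^2\setminus\{(0,0)\}.
\]
For $\xi=(\alpha,\beta)\in\Xi$, $\zeta=(\gamma,\delta)\in K^2$ and $1\le j<p$, define
\begin{align*}
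f_j[\xi]&:=\alpha\,x^{p-j}s_j(y_1,\dots,y_j)+\beta\,s_j(y_1,\dots,y_j)x^{p-j},\\
g[\xi]&:=\alpha\,x^2y^2+\beta\,(xy)^2,\\
h[\xi,\zeta]&:=\alpha\,ct+\beta\,tc+\gamma\,st+\delta\,ts.
\end{align*}
For $\alpha\in K$, $\zeta\in K^2$ and $\xi,\xi',\xi_j\in\Xi$, consider the varieties
\begin{align*}
\mathbf A_\alpha&:=\var\{\alpha[x,y]y+(1-\alpha)y[x,y]\},\\
\mathbf B_\alpha&:=\var\{\alpha[x,y]z+(1-\alpha)z[x,y]\},\\
\mathbf C_\alpha&:=\var\{\alpha x^2y+(1-\alpha)yx^2\},\\
\mathbf D_{\boldsymbol\xi}&:=\var\{[[x,y],z],\ f_1[\xi_1],\ f_3[\xi_3],\dots,f_{p-2}[\xi_{p-2}]\}\quad(p\text{ odd}),\\
\mathbf E_{\xi,\xi',\zeta}&:=\var\{[[x,y],z],\ g[\xi'],\ h[\xi,\zeta]\},
\end{align*}
where $\boldsymbol\xi=(\xi_1,\xi_3,\dots,\xi_{p-2})$.

\begin{theorem}
\label{T}
A variety of associative algebras over an infinite field of characteristic $p>0$ is distributive if and only if, for some values of the parameters, it is a subvariety of
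\begin{itemize}
\item[\textup{(i)}] $\mathbf A_\alpha$ or $\mathbf D_{\boldsymbol\xi}$, when $p>3$;
\item[\textup{(ii)}] $\mathbf B_\alpha$, $\mathbf C_\alpha$ or $\mathbf D_{\boldsymbol\xi}$, when $p=3$;
\item[\textup{(iii)}] $\mathbf A_\alpha$ or $\mathbf E_{\xi,\xi',\zeta}$, when $p=2$.
\end{itemize}
\end{theorem}

Put $\mathbf G:=\var\{[[x,y],z]\}$. In characteristic zero, this is the variety generated by the Grassmann algebra, and it is distributive because it satisfies~\eqref{AK}. We will see that $\mathbf G$ is non-distributive in every positive characteristic. For $p\ne3$, the criterion of Anan'in and Kemer remains correct for all varieties not contained in $\mathbf G$. For $p=3$, it also fails for $\mathbf A_1$.

The classification can be expressed by excluded subvarieties as well.

\begin{corollary}
\label{C}
There are exactly $(p+1)/2$ minimal non-distributive varieties of associative $K$-algebras if $p$ is odd, and exactly three if $p=2$. All of them are nilpotent, and every non-distributive variety contains one of them.
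\end{corollary}

\section{Preliminaries}
\label{S:prelim}

\subsection{Modules and their components}

Let $F=\bigoplus_{n\ge1}F_n$ be the free algebra on a countably infinite set $X$, graded by degree. The ideal $T(\mathbf V)$ of identities of a variety $\mathbf V$ is multihomogeneous because $K$ is infinite. Put $F_n(\mathbf V):=F_n/(T(\mathbf V)\cap F_n)$.

For a fixed $n$, let $\mathcal S$ be the algebra of operators on $F_n$ generated by the linear substitutions of variables and the projections onto the multihomogeneous components. By a \textit{module} of degree $n$ we mean a subquotient of the $\mathcal S$-module $F_n$. A module is \textit{distributive} if its submodule lattice is; this property passes to quotients.

\begin{lemma}
\label{L:deg}
A variety $\mathbf V$ is distributive if and only if all the modules $F_n(\mathbf V)$ are distributive.
\end{lemma}

\begin{proof}
The lattice $\mathfrak L(\mathbf V)$ is dual to the lattice of T-ideals containing $T(\mathbf V)$. Taking homogeneous components embeds the latter into the product of the submodule lattices of the $F_n(\mathbf V)$. Conversely, the lattice of submodules $N$ of $F_n$ containing $T(\mathbf V)\cap F_n$ embeds into it by $N\mapsto T(\mathbf V)+N+\sum_{k>n}F_k$.
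\end{proof}

Let $M$ be a module and $e\in\mathcal S$ an idempotent. We call the $e\mathcal Se$-submodules of $eM$ \textit{invariant subspaces}, and call $eM$ \textit{distributive} if they form a distributive lattice. A set of idempotents \textit{detects} $M$ if no non-zero subquotient of $M$ is annihilated by all of them. The next lemma is an instance of the standard method of idempotent truncation; see~\cite[Chapter~6]{Green}.

\begin{lemma}
\label{L:idem}
The invariant subspaces of $eM$ are exactly the spaces $eN$, where $N$ is a submodule of $M$. If $M$ is distributive, then so is $eM$. Conversely, if $eM$ is distributive for all $e$ in a set detecting $M$, then $M$ is distributive.
\end{lemma}

\begin{proof}
The map $N\mapsto eN=N\cap eM$ preserves sums and intersections, and $W=e(\mathcal SW)$ for each invariant subspace $W$. If $eN=eN'$ for all $e$ in a detecting set, then this set annihilates $(N+N')/(N\cap N')$, whence $N=N'$.
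\end{proof}

The projections onto the multihomogeneous components detect every module. Since variables can be renamed, one multidegree for each partition of $n$ suffices. In particular, a module is distributive if all its components have dimension at most $1$.

The submodule generated by a multihomogeneous element $f(x_1,\dots,x_m)$ is spanned by the coefficients of
\[
f\Bigl(\sum_k\tau_{1k}x_k,\dots,\sum_k\tau_{mk}x_k\Bigr),
\]
viewed as a polynomial in the scalars $\tau_{ik}$. This gives the first three of the following facts, which we use freely.
\begin{itemize}
\item[(a)] The invariant subspaces of the multilinear component $P(M)$ are its $S_n$-submodules. We regard idempotents of $KS_n$ as idempotents of $\mathcal S$ by composing them with the projection onto this component.
\item[(b)] A subspace of a component in two variables $x,y$ is invariant if and only if it is closed under all the operators $f\mapsto f^{[k]}$. For a monomial $f$, the element $f^{[k]}$ is the sum of the monomials obtained by changing $k$ occurrences of $x$ to $y$ and, simultaneously, $k$ occurrences of $y$ to $x$.
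\item[(c)] A multihomogeneous element of degree less than $p$ in each variable generates the same submodule as its full linearization. Thus the multilinear projection detects every module of degree less than $p$.
\item[(d)] If $\dim eM=2$, then $eM$ is distributive if and only if some line in it is not invariant. Indeed, an operator preserving three distinct lines of a plane is scalar.
\end{itemize}
For example, $F_1$ and $F_2$ are distributive, since the line $Kxy$ in $P(F_2)$ is not invariant.

\subsection{Differential forms}

Let $\Omega=K[X]\otimes\Lambda(dx\mid x\in X)$ be the algebra of polynomial differential forms. Both $x$ and $dx$ are given degree $1$ in the variable $x$. The space $\Omega^j_n$ of $j$-forms of degree $n$ is a module, being the image of $F_n$ under
\begin{equation}
\label{onto}
x_{i_1}\cdots x_{i_n}\mapsto x_{i_1}\cdots x_{i_{n-j}}\,dx_{i_{n-j+1}}\cdots dx_{i_n}.
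\end{equation}
Its multilinear component is the exterior power $\Lambda^j(K^n)$ of the permutation module. Let $\kappa$ be the odd derivation of $\Omega$ with $\kappa(dx)=x$ and $\kappa(x)=0$. Both $d$ and $\kappa$ are module homomorphisms.

In $\mathbf G$, commutators are central and $[x,y][x,z]=[[x,yx],z]=0$. Hence a product of commutators is alternating in all its entries. The following description goes back to Feigin and Shoikhet~\cite{FS} in characteristic zero. Part~(i) follows by extension of scalars from~\cite[Proposition~3.2]{BEJKL}.

\begin{lemma}[{\cite{BEJKL,FS}}]
\label{L:G}
\textup{(i)} The free algebra of $\mathbf G$ has a basis consisting of the non-empty products
\[
x_{i_1}\cdots x_{i_r}[x_{j_1},x_{j_2}]\cdots[x_{j_{2k-1}},x_{j_{2k}}],\qquad i_1\le\dots\le i_r,\quad j_1<\dots<j_{2k}.
\]
\textup{(ii)} If $p$ is odd, then the identity map of $X$ extends to an isomorphism $\varphi$ of this algebra onto the algebra of even forms of positive degree with the product $a\circ b=ab+da\,db$. In particular, $F_n(\mathbf G)\cong\bigoplus_k\Omega^{2k}_n$ as modules.\qed
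\end{lemma}

To deduce~(ii) from~(i), note that $a\circ b-b\circ a=2\,da\,db$ is central. The displayed basis element is mapped to $2^kx_{i_1}\cdots x_{i_r}dx_{j_1}\cdots dx_{j_{2k}}$ plus terms with more differentials.

\subsection{Hook modules}

Let $\theta_1,\dots,\theta_n$ be the standard basis of $K^n$, and let $H$ be the subspace of vectors with zero coordinate sum.

\begin{lemma}[{Peel~\cite{Peel}; see also~\cite[Theorem~24.1]{James}}]
\label{L:Peel}
Let $p$ be odd. If $n<p$, then the $S_n$-modules $\Lambda^kH$, $0\le k\le n-1$, are simple and pairwise non-isomorphic. If $n=p$ and $D:=H/K(\theta_1+\dots+\theta_p)$, then the $S_p$-modules $\Lambda^kD$, $0\le k\le p-2$, are simple.\qed
\end{lemma}

\section{Identities of small degree}
\label{S:small}

Consider the identities
\begin{align}
\label{I1}
\alpha x^2y+\beta xyx+\gamma yx^2&\approx0,\\
\label{I2}
\alpha x[y,z]+\beta(zxy-yxz)+\gamma[y,z]x&\approx0.
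\end{align}
Saying that a variety satisfies~\eqref{I1} or~\eqref{I2} will always mean that it does so for some $\alpha,\beta,\gamma\in K$ which are \textit{not all equal}. The coefficients in the two identities are chosen independently.

\begin{lemma}
\label{L:3}
The module $F_3(\mathbf V)$ is distributive if and only if $\mathbf V$ satisfies~\eqref{I1} and, when $p=3$, also~\eqref{I2}.
\end{lemma}

\begin{proof}
Let $U$ be a space with basis $u_1,u_2,u_3$, and let $J$ be the operator sending each $u_i$ to $u:=u_1+u_2+u_3$. For a $J$-invariant subspace $W$, we claim that
\begin{itemize}
\item[($\ast$)] the $J$-invariant subspaces of $U/W$ form a distributive lattice if and only if $W\nsubseteq Ku$.
\end{itemize}
If $W\subseteq Ku$, then $U/W$ maps onto the plane $U/Ku$, on which $J=0$. If $W\nsubseteq Ku$, then either $\dim U/W\le1$, or $U/W$ is a plane on which $J$ has rank $1$. This proves~($\ast$).

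In the component of $F_3$ with basis $x^2y,xyx,yx^2$, we have $f^{[1]}=Jf-f$. By~($\ast$), the component of $F_3(\mathbf V)$ of multidegree $(2,1)$ is distributive if and only if $\mathbf V$ satisfies~\eqref{I1}. The component of multidegree $(3)$ has dimension at most $1$.

Let $Q$ be a non-zero subquotient in which both these components vanish. Then $P(Q)\ne0$. For $f\in P(Q)$, the element $f(x,y,z)+f(y,x,z)$ is the linearization of $f(x,x,z)=0$. Thus $S_3$ acts on $P(Q)$ by the sign character. To obtain a detecting set, it therefore suffices to add an idempotent $e\in KS_3$ that does not annihilate the sign representation.

If $p\ne3$, take $e=(1+\rho+\rho^2)/3$, where $\rho$ is a $3$-cycle. The plane $eF_3$ has a basis whose two elements are interchanged by a transposition. It is therefore distributive, and no further condition arises.

If $p=3$, take $e=(1-(y\,z))/2$. The space $eF_3$ has the basis
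\[
x[y,z],\qquad zxy-yxz,\qquad[y,z]x,
\]
whose sum is $s$. The algebra $eKS_3e$ is spanned by $e$ and $\sum_\sigma\sgn(\sigma)\sigma$, and the latter element acts as $2J$. By~($\ast$), the space $eF_3(\mathbf V)$ is distributive if and only if $\mathbf V$ satisfies~\eqref{I2}.
\end{proof}

\begin{lemma}
\label{L:p}
Let $p$ be odd and $\mathbf V\subseteq\mathbf G$. Then $F_n(\mathbf V)$ is distributive for all $n<p$. The module $F_p(\mathbf V)$ is distributive if and only if, for each odd $j<p$, the variety $\mathbf V$ satisfies $f_j[\xi_j]\approx0$ for some $\xi_j\in\Xi$.
\end{lemma}

\begin{proof}
If $n<p$, then $\Lambda^k(K^n)\cong\Lambda^kH\oplus\Lambda^{k-1}H$, and so $P(F_n(\mathbf G))\cong\bigoplus_{k=0}^{n-1}\Lambda^kH$. By Lemma~\ref{L:Peel}, its submodule lattice is Boolean. The first assertion follows from~(c).

Put $M:=F_p(\mathbf G)$ and identify $M$ with $\bigoplus_k\Omega^{2k}_p$ by means of $\varphi$. For $0\le j<p$, let $e_j$ be the projection onto the component of $x^{p-j}y_1\cdots y_j$, followed by the antisymmetrizer $\frac1{j!}\sum_\sigma\sgn(\sigma)\sigma$ in $y_1,\dots,y_j$.

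We first show that $e_0,\dots,e_{p-1}$ detect $M$. Let $Q$ be a non-zero subquotient with $e_0Q=0$. Then $P(Q)\ne0$ by~(c). The $S_p$-module $K^p$ has a filtration with factors $K,D,K$. Hence, by Lemma~\ref{L:Peel}, $P(Q)$ has a composition factor $\Lambda^{j-1}D$ with $1\le j<p$. The vector
\[
(\theta_1-\theta_j)\wedge\dots\wedge(\theta_{j-1}-\theta_j)\in\Lambda^{j-1}D
\]
is non-zero, skew-symmetric in the first $j$ indices and symmetric in the others. Since $p\nmid j!(p-j)!$, the module $P(Q)$ contains a non-zero element with the same symmetries. Identifying its $p-j$ symmetric variables gives an element of $e_jQ$. This element is non-zero, because its linearization is $(p-j)!$ times the original one.

By Lemma~\ref{L:idem}, it remains to examine the spaces $e_jF_p(\mathbf V)$. Clearly, $\dim e_0M=1$. Let $j\ge1$, $m:=p-j$ and $\eta:=dy_1\cdots dy_j$. Consider a form that is multilinear and skew-symmetric in $y_1,\dots,y_j$. None of its monomials contains two undifferentiated $y$'s, since their transposition would fix that monomial. It follows that $\bigoplus_ie_j\Omega^i_p$ has the basis
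\[
x^m\kappa(\eta)\in\Omega^{j-1}_p,\qquad
x^m\eta,\ x^{m-1}dx\,\kappa(\eta)\in\Omega^j_p,\qquad
x^{m-1}dx\,\eta\in\Omega^{j+1}_p.
\]

Suppose that $j$ is even. Then $e_jM=e_j\Omega^j_p$ is a plane. Since $m<p$, the element $x^m\eta$ generates $\Omega^j_p$, so the line through it is not invariant. Thus $e_jM$ is distributive.

Suppose that $j$ is odd. Then $e_jM$ has the basis $a:=x^m\kappa(\eta)$, $b:=x^{m-1}dx\,\eta$. We have $d\kappa(\eta)=j\eta$, and $-j=m$ in $K$. Consequently, $\kappa$ maps both basis elements of $e_j\Omega^j_p$ to $a$, while $d$ maps both to $mb$. Hence the submodule $(\lambda\kappa+\mu d)(\Omega^j_p)$ of $M$ meets $e_jM$ exactly in $K(\lambda a+\mu mb)$, and every line in $e_jM$ is invariant. So $e_jF_p(\mathbf V)$ is distributive if and only if some non-zero element of $e_jM$ is an identity of $\mathbf V$.

Finally, $\varphi(s_{2k}(y_1,\dots,y_{2k}))=(2k)!\,dy_1\cdots dy_{2k}$. Expanding $s_j$ by its first letter gives $\varphi(s_j)=(j-1)!\,\kappa(\eta)$. Therefore,
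\begin{equation}
\label{ab}
\varphi(x^ms_j)=(j-1)!\,(a+mjb),\qquad\varphi(s_jx^m)=(j-1)!\,(a-mjb).
\end{equation}
These elements form a basis of $e_jM$. Thus the non-zero elements of $e_jM$ are precisely the $f_j[\xi]$ with $\xi\in\Xi$.
\end{proof}

\begin{lemma}
\label{L:4}
Let $p=2$ and $\mathbf V\subseteq\mathbf G$. The module $F_4(\mathbf V)$ is distributive if and only if $\mathbf V$ satisfies $g[\xi']\approx0$ and $h[\xi,\zeta]\approx0$ for some $\xi,\xi'\in\Xi$ and $\zeta\in K^2$.
\end{lemma}

\begin{proof}
We compute in $M:=F_4(\mathbf G)$, using the basis from Lemma~\ref{L:G}(i). Squares are central, since $[x^2,y]=2x[x,y]=0$. Also $(yx)^2=(xy+[x,y])^2=(xy)^2$.

\textit{Multidegree $(2,2)$.} This component has the basis $x^2y^2$, $(xy)^2=x^2y^2+xy[x,y]$. The operator $f\mapsto f^{[2]}$ fixes both elements, and
\[
(x^2y^2)^{[1]}=[x,y]^2=0,\qquad((xy)^2)^{[1]}=yx^2y+y^2x^2+x^2y^2+xy^2x=0.
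\]
Thus all its lines are invariant. The corresponding component of $F_4(\mathbf V)$ is distributive if and only if $\mathbf V$ satisfies some $g[\xi']\approx0$.

\textit{The multilinear component.} Let $P:=P(M)$, in the variables $x,y,z,t$. Let $P'$ be its intersection with the commutator ideal, and put $w:=[x,y][z,t]$. The $S_4$-modules $P/P'$ and $Kw$ are trivial. The module $R:=P'/Kw$ is the permutation module on unordered pairs of variables, with $xy[z,t]$ corresponding to $\{z,t\}$.

Let $S_3$ permute $x,y,z$, let $\rho$ be a $3$-cycle in it, and put $e:=1+\rho+\rho^2$. Then $(1-e)KS_3$ is the algebra of $2\times2$ matrices. The vector $r:=\{x,z\}+\{y,z\}\in R$ generates the simple two-dimensional $S_3$-module. Choose an idempotent $e'$ of rank $1$ in this matrix algebra with $e'r=r$. No non-zero $S_3$-module is annihilated by both $e$ and $e'$.

Counting the orbits of $\rho$ gives $\dim eP=1+2+1=4$. Hence $\dim e'P=(8-4)/2=2$, and $e'P\cong e'R$. The $S_4$-submodule of $R$ generated by $r$ consists of all vectors with zero coefficient sum, and so it contains $e'R$. Thus the line $Kr$ is not invariant, and $e'P$ is distributive.

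The elements $ct,tc,st,ts$ form a basis of $eP$. Indeed, $ct\notin P'$; the images of $[c,t]$ and $ts$ in $R$ are
\[
\{x,t\}+\{y,t\}+\{z,t\}\quad\text{and}\quad\{x,y\}+\{y,z\}+\{z,x\};
\]
and $[s,t]=3w=w$. The sum $b$ of the elements of the normal Klein subgroup of $S_4$ annihilates $P$, because
\[
xyzt+yxtz+ztxy+tzyx=[xy,zt]+[yx,tz]=0.
\]
For a non-identity element $k$ of that subgroup, $eke=(b-1)e$. It follows that the invariant subspaces of $eP$ are those closed under $\nu:=1+(x\,y)$. This operator acts by
\[
ct\mapsto st\mapsto0,\qquad tc\mapsto ts\mapsto0.
\]
Let $W$ be an invariant subspace. If $W\subseteq Kst+Kts$, then $eP/W$ maps onto a plane on which $\nu=0$, and so is not distributive. Otherwise, $eP/W$ is a cyclic module over $K[\nu]/(\nu^2)$, and its submodules form a chain. Arguing as in Lemma~\ref{L:idem}, we conclude that $P(F_4(\mathbf V))$ is distributive if and only if $\mathbf V$ satisfies some $h[\xi,\zeta]\approx0$.

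This proves necessity. Assume now that both identities hold in $\mathbf V$. The component of $M$ of multidegree $(3,1)$ has the basis $x^3t,tx^3$. Putting $y=z=x$ in $h[\xi,\zeta]$ gives $\alpha x^3t+\beta tx^3$. Hence the components of $F_4(\mathbf V)$ of multidegrees $(4)$ and $(3,1)$ have dimension at most $1$.

It remains to see that multidegree $(2,1,1)$ is not needed for detection. Let $f(x,y,z)$ have this multidegree, let $\tilde f(x,x',y,z)$ be its full linearization, and put $u(x,z):=f(x,x,z)$. The part of $u(x+y,z)$ linear in $y$ equals $f(x,y,z)+\tilde f(x,y,x,z)$. So $f$ lies in the submodule generated by $u$ and $\tilde f$, and Lemma~\ref{L:idem} applies.
\end{proof}

\section{Certain varieties with a distributive subvariety lattice}
\label{S:dist}

For $j=1$, the kernel of~\eqref{onto} is spanned by the elements $u[x,y]v$, where $x,y\in X$, $u$ and $v$ are words, and $v$ is non-empty. So the next proposition says that $\var\{[x,y]z\}$ is distributive.

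\begin{proposition}
\label{P:perm}
The module $\Omega^1_n$ is distributive for all $n$ and $p$. Consequently, if $\mathbf V$ satisfies $[x,y]zt\approx0$ and $x[y,z]t\approx0$, then $F_n(\mathbf V)$ is distributive for all $n\ge4$.
\end{proposition}

\begin{proof}
Fix a multidegree $a=(a_1,\dots,a_m)$ with all $a_i>0$. Identify the corresponding component of $\Omega^1_n$ with $K^m$ by means of the basis $\theta_k:=x_1^{a_1}\cdots x_m^{a_m}\,dx_k/x_k$. Let $r$ be the largest power of $p$ dividing all the $a_i$. Let $b\in K^m$ be the non-zero vector with coordinates $b_i=a_i/r$.

For $i\ne j$, let $E_{ij}$ be the operator taking the coefficient of $\tau^r$ after the substitution $x_j\mapsto x_j+\tau x_i$. It raises $a_i$ and lowers $a_j$ by $r$. By Lucas's theorem,
\[
\binom{a_j}r=b_j,\qquad\binom{a_j-1}r=b_j-1,\qquad\binom{a_j-1}{r-1}=1
\]
in $K$. Using the analogous coordinates in the target component, we obtain
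\[
v':=E_{ij}v=b_jv+v_j(\theta_i-\theta_j)\qquad(v\in K^m).
\]
If $a_j=r$, then the target has no $j$th basis element, and accordingly $v'_j=0$. In the same way, $E_{ji}v'=(b_i+1)v'-v'_i(\theta_i-\theta_j)$. Hence $E_{ji}E_{ij}v=(b_i+1)b_jv+R_{ij}v$, where
\[
R_{ij}v:=(b_iv_j-b_jv_i)(\theta_i-\theta_j).
\]
Thus every invariant subspace $W$ of $K^m$ is closed under all the $R_{ij}$.

Put $I:=\{k\mid b_k\ne0\}$ and fix $i\in I$. For a set $S$ of indices, let $K^S$ be the span of the $\theta_k$ with $k\in S$. Let $H\subseteq K^m$ be the subspace of vectors with zero coordinate sum.

Suppose that $W\nsubseteq Kb$. Then $b_iv_j\ne b_jv_i$ for some $v\in W$ and some $j$, so $\theta_i-\theta_j\in W$. For $k\in I\setminus\{i,j\}$, we have $R_{ik}(\theta_i-\theta_j)=-b_k(\theta_i-\theta_k)$. For $k\notin I$ and any $v\in W$, we have $R_{ik}v=b_iv_k(\theta_i-\theta_k)$. Let $S$ be the union of $I$ and the supports of all vectors in $W$. We have shown that $\theta_i-\theta_k\in W$ for all $k\in S$. Therefore, every invariant subspace is one of
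\[
0,\qquad Kb,\qquad K^S\cap H,\qquad K^S\qquad(S\supseteq I).
\]

Choose $u\in K^I\setminus H$, taking $u=b$ if $b\notin H$. Then
\[
K^m=(K^I\cap H)\oplus Ku\oplus\bigoplus_{k\notin I}K(\theta_i-\theta_k).
\]
The spaces $K^S\cap H$ and $K^S$ are exactly the partial sums of this decomposition that include the first summand. If $b\notin H$, then $0$ and $Kb$ are partial sums too, so all invariant subspaces lie in a Boolean lattice. If $b\in H$, then $Kb\subseteq K^I\cap H$, so they lie in a Boolean lattice with a chain attached below it. In both cases the component is distributive.

The second assertion follows because $F_n(\mathbf V)$ is then a quotient of $\Omega^1_n$ for $n\ge4$.
\end{proof}

We will also use the following observation. If the commutator ideal of the free algebra of $\mathbf V$ vanishes in some degree $k\ge3$, then it vanishes in each degree $n\ge k$. All components of $F_n(\mathbf V)$ then have dimension at most $1$, so $F_n(\mathbf V)$ is distributive.

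Reversal of multiplication replaces $\alpha$ by $1-\alpha$ in $\mathbf A_\alpha$, $\mathbf B_\alpha$ and $\mathbf C_\alpha$. When proving that these varieties are distributive, we may therefore assume that $\alpha\ne0$ and put $q:=(\alpha-1)/\alpha\ne1$. The identities derived in the next proof are known in characteristic zero~\cite{AK,VD}. We derive them in full to keep track of the primes that must be invertible.

\begin{proposition}
\label{P:A}
If $p\ne3$, then $\mathbf A_\alpha$ is distributive.
\end{proposition}

\begin{proof}
Up to renaming of variables, the defining identity is~\eqref{I1} with coefficients $\alpha$, $1-2\alpha$, $\alpha-1$. They are not all equal. By Lemmas~\ref{L:deg} and~\ref{L:3}, only degrees $n\ge4$ need attention. In $\mathbf A_\alpha$ we have
\begin{align}
\label{A1}
[x,y]y&=qy[x,y],\\
\label{A2}
[x,y]z+[x,z]y&=q(z[x,y]+y[x,z]).
\end{align}

\textit{Case 1: $q\ne-1$.} Substitute $xz$ for $x$ in~\eqref{A1} and simplify by~\eqref{A1}. The result is $(q+1)[x,y][z,y]=0$. Hence
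\[
[x,y]zy=[x,y]yz=qy[x,y]z.
\]
Next, substitute $yz$ for $z$ in~\eqref{A2} and subtract~\eqref{A2} multiplied by $y$ on the left. After using~\eqref{A1}, we obtain $[x,y]zy=y[x,y]z$. Since $q\ne1$,
\[
y[x,y]z=[x,y]yz=[x,y]zy=0.
\]
Thus $[x,y]zt$ is skew-symmetric in all its variables, and $x[y,z]t$ is skew-symmetric in $x,y,z$. It follows that $3[x,y]zt=st=3x[y,z]t$, and so $[x,y]zt=x[y,z]t$. If $q\ne0$, then the same argument for the opposite multiplication, with $q^{-1}$ in place of $q$, gives $x[y,z]t=xy[z,t]$. Hence $qxy[z,t]=q[x,y]zt$ whether or not $q=0$.

By~\eqref{A2}, the polynomial $u(x,y,z):=[x,y]z-qz[x,y]$ is skew-symmetric. Therefore,
\[
u(xy,z,t)=u(z,t,xy)=[z,t]xy-qxy[z,t]=(1-q)[x,y]zt.
\]
Sum this over the cyclic permutations of $x,y,z$. Since $[xy,z]+[yz,x]+[zx,y]=0$, we get $3(1-q)[x,y]zt=0$. So $[x,y]zt=x[y,z]t=0$, and Proposition~\ref{P:perm} applies.

\textit{Case 2: $q=-1$.} Since $q\ne1$, we have $p>3$. Identity~\eqref{A1} says that squares are central, so all elements $ab+ba$ are central. Modulo the centre, $xyz\equiv-zxy\equiv yzx\equiv-xyz$. Thus every product of three elements is central. In particular, $xyz[t,v]=[xyzt,v]=0$. Multilinear monomials of degree at least $4$ are invariant under cyclic shifts, so the commutator ideal vanishes in degree $5$.

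In degree $4$, the multilinear component is a quotient of the permutation module of $S_4$ on the cosets of a cyclic subgroup of order $4$. As $p>3$, this is the direct sum of the three distinct simple modules labelled by $(4)$, $(2,2)$ and $(2,1,1)$. By~(c), $F_4(\mathbf A_\alpha)$ is distributive.
\end{proof}

\begin{proposition}
\label{P:BC}
If $p=3$, then $\mathbf B_\alpha$ and $\mathbf C_\alpha$ are distributive.
\end{proposition}

\begin{proof}
The defining identity of $\mathbf B_\alpha$ is of the form~\eqref{I2}, and that of $\mathbf C_\alpha$ is of the form~\eqref{I1}. Putting $z=y$ in the former gives~\eqref{I1}. Linearizing the latter to $\alpha(xy+yx)z+(1-\alpha)z(xy+yx)$ and antisymmetrizing in $y,z$ gives~\eqref{I2}. Both times the coefficients are $\alpha$, $1-2\alpha$, $\alpha-1$. By Lemmas~\ref{L:deg} and~\ref{L:3}, it suffices to consider degrees $n\ge4$.

Let $u=[x,y]$ in the case of $\mathbf B_\alpha$ and $u=x^2$ in the case of $\mathbf C_\alpha$. The identity $uz=qzu$ gives both $uzt=qztu$ and $uzt=q^2ztu$. Since $q\ne1$,
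\[
uzt=zut=qztu=0.
\]
For $\mathbf B_\alpha$, we can now apply Proposition~\ref{P:perm}.

Consider $\mathbf C_\alpha$. If $q\ne0$, then every product of at least four elements is alternating, so all components in these degrees have dimension at most $1$. If $q=0$, then $xyzt$ is skew-symmetric in $x,y,z$. Also, $x^2t=0$ implies $(xy)zt=-z(xy)t$. Together these give $2xyzt=0$, so $F_4(\mathbf C_\alpha)=0$.
\end{proof}

\begin{proposition}
\label{P:D}
If $p$ is odd, then $\mathbf D_{\boldsymbol\xi}$ is distributive.
\end{proposition}

\begin{proof}
Degrees $n\le p$ are covered by Lemma~\ref{L:p}. Let $j<p$ be odd, $m:=p-j$, $\xi_j=(\alpha,\beta)$ and $u:=[y_2,y_3]\cdots[y_{j-1},y_j]$, the product being empty for $j=1$. We claim that $\mathbf D_{\boldsymbol\xi}$ satisfies
\begin{equation}
\label{D1}
x^m[z,y]u\approx0.
\end{equation}
If $\alpha+\beta\ne0$, substitute the central element $[z,y]$ for $y_1$ in $f_j[\xi_j]$. As $j$ is odd, $s_j$ becomes $[z,y]s_{j-1}(y_2,\dots,y_j)$. This is a non-zero multiple of $[z,y]u$, and~\eqref{D1} follows.

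If $\alpha+\beta=0$, then~\eqref{ab} shows that $x^{m-1}[x,y]u=0$ in $\mathbf D_{\boldsymbol\xi}$. Substitute $x+xz$ for $x$ and take the part linear in $z$. One of its terms is $x^m[z,y]u$. Since $[x,y][x,z]=0$, each of the others equals $x^{m-1}[x,y]uz=0$. This proves~\eqref{D1}.

Let $I$ be the ideal of identities of $\mathbf D_{\boldsymbol\xi}$ in the algebra of even forms. It is also closed under ordinary multiplication by even forms, because $2ab=a\circ b+b\circ a$. Linearizing~\eqref{D1} gives
\[
\Omega^{2k}_{p+1}\subseteq I\qquad(2\le2k\le p-1).
\]
For $j=p-2$, the identity~\eqref{D1} is quadratic in $x$. Linearize it and substitute commutators for one or both of the resulting variables. We obtain
\[
x\,dy_1\cdots dy_{p+1}\in I,\qquad dy_1\cdots dy_{p+3}\in I.
\]
Hence $\Omega^{2k}_n\subseteq I$ whenever $n>p$ and $k\ge1$, except possibly when $n=2k=p+1$.

Thus $F_n(\mathbf D_{\boldsymbol\xi})$ is a quotient of $\Omega^0_n$ for $n>p+1$, and of $\Omega^0_{p+1}\oplus\Omega^{p+1}_{p+1}$ for $n=p+1$. The only components of dimension greater than $1$ here are the multilinear ones of degree $p+1$. Each is the sum of the trivial and sign representations, and so is distributive.
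\end{proof}

\begin{proposition}
\label{P:E}
If $p=2$, then $\mathbf E_{\xi,\xi',\zeta}$ is distributive.
\end{proposition}

\begin{proof}
The identity $x^2y+yx^2\approx0$ holds in $\mathbf G$, so Lemmas~\ref{L:3} and~\ref{L:4} cover degrees $n\le4$. We show that the commutator ideal vanishes in degree $5$. We use twice the following fact: if every three of four vectors in characteristic $2$ have zero sum, then all four vectors are zero.

Let $\xi=(\alpha,\beta)$, $\zeta=(\gamma,\delta)$ and $h:=h[\xi,\zeta]$. Adding to $h$ its image under the transposition of $x$ and $y$, we obtain
\begin{equation}
\label{E1}
\alpha st+\beta ts=0.
\end{equation}

Suppose that $\alpha\ne\beta$. Substituting $[t,v]$ for $t$ in~\eqref{E1} and in $h$ gives $s[t,v]=c[t,v]=0$. The first equality reads
\[
x[y,z][t,v]+y[z,x][t,v]+z[x,y][t,v]=0.
\]
A multilinear element of this shape in $x,y,z,t,v$ depends only on its first letter. So every three of these five elements have zero sum, whence $x[y,z][t,v]=0$. Then $0=c[t,v]=3xyz[t,v]$. This suffices, as commutators are central.

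Suppose that $\alpha=\beta$; after scaling, both equal $1$. Then~\eqref{E1} says that $[x,y][z,t]=0$. With $\varepsilon:=\gamma+\delta$, the identity $h=0$ becomes
\begin{equation}
\label{E2}
yz[x,t]+zx[y,t]+xy[z,t]=\varepsilon\,t(x[y,z]+y[z,x]+z[x,y]).
\end{equation}
For distinct $a,b\in\{x,y,z,t,v\}$, let $\langle a,b\rangle$ be the product of $[a,b]$ and the other three letters, whose order is now irrelevant. Put
\[
\Delta:=\langle x,y\rangle+\langle y,z\rangle+\langle z,x\rangle,\qquad
\Sigma_a:=\langle x,a\rangle+\langle y,a\rangle+\langle z,a\rangle\quad(a=t,v).
\]
Multiplying~\eqref{E2} by $v$ gives $\Sigma_t=\varepsilon\Delta$, and likewise $\Sigma_v=\varepsilon\Delta$. Substituting $tv$ for $t$ in~\eqref{E2} gives $\Sigma_t+\Sigma_v=\varepsilon\Delta$. Hence $\Sigma_t=0$. By symmetry, every three of $\langle x,t\rangle,\langle y,t\rangle,\langle z,t\rangle,\langle v,t\rangle$ have zero sum. So again $xyz[t,v]=0$.
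\end{proof}

\section{Proof of Theorem~\ref{T} and Corollary~\ref{C}}
\label{S:proof}

\textbf{Necessity.} Let $\mathbf V$ be distributive. By Lemmas~\ref{L:deg} and~\ref{L:3}, it satisfies~\eqref{I1}. Denote the left-hand side by $f$, and put $u:=x^2y+xyx+yx^2$. Then $\mathbf V$ also satisfies
\[
f+f^{[1]}=(\alpha+\beta+\gamma)u\approx0.
\]
Note that if $\alpha+\beta+\gamma=0$, then $f=\alpha x[x,y]-\gamma[x,y]x$. After interchanging $x$ and $y$, this is the left-hand side of~\eqref{AK} with $(\lambda,\mu)=(\gamma,-\alpha)$.

Suppose that $p\ne3$. The polynomial $3f-(\alpha+\beta+\gamma)u$ is non-zero and has zero coefficient sum, so $\mathbf V$ satisfies~\eqref{AK}. If $\lambda+\mu\ne0$, then $\mathbf V\subseteq\mathbf A_{\lambda/(\lambda+\mu)}$. Otherwise, $[[x,y],y]=0$ in $\mathbf V$. Then $[[x,y],z]$ is skew-symmetric, and the Jacobi identity yields $3[[x,y],z]=0$. Thus $\mathbf V\subseteq\mathbf G$. By Lemma~\ref{L:p} or Lemma~\ref{L:4}, $\mathbf V$ lies in some $\mathbf D_{\boldsymbol\xi}$ if $p>3$, and in some $\mathbf E_{\xi,\xi',\zeta}$ if $p=2$.

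Suppose that $p=3$. If $\alpha+\beta+\gamma\ne0$, then $u=0$ in $\mathbf V$, and so
\[
f-\beta u=(\alpha-\beta)x^2y+(\gamma-\beta)yx^2=0.
\]
The sum of these two coefficients is $\alpha+\beta+\gamma\ne0$. Hence $\mathbf V\subseteq\mathbf C_{\alpha'}$ for some $\alpha'$.

If $\alpha+\beta+\gamma=0$, then $\alpha\ne\gamma$, for otherwise all three coefficients would coincide. Thus $\mathbf V$ satisfies~\eqref{AK} with $\lambda+\mu\ne0$. The polynomial $\lambda[x,y]z+\mu z[x,y]$ is then skew-symmetric in $\mathbf V$. Since $p=3$, summing it over the cyclic permutations gives $(\lambda+\mu)s=0$. By Lemma~\ref{L:3}, $\mathbf V$ also satisfies~\eqref{I2}. Subtracting a multiple of $s$ from it, we get
\[
\lambda'[y,z]x+\mu'x[y,z]=0,\qquad(\lambda',\mu')\ne(0,0).
\]
If $\lambda'+\mu'\ne0$, then $\mathbf V\subseteq\mathbf B_{\lambda'/(\lambda'+\mu')}$. Otherwise $\mathbf V\subseteq\mathbf G$, and~\eqref{AK} reduces to $y[x,y]=0$. In this case $f_1[(1,-1)]=[x^2,y_1]=2x[x,y_1]=0$, so $\mathbf V\subseteq\mathbf D_{\boldsymbol\xi}$ with $\xi_1=(1,-1)$.

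\medskip

\textbf{Sufficiency.} Distributivity is inherited by subvarieties. The varieties listed in the theorem are distributive by Propositions~\ref{P:A}--\ref{P:E}.\qed

\begin{proof}[Proof of Corollary~\ref{C}]
Consider the following \textit{types} of identities, with the coefficients ranging as above:
\begin{itemize}
\item for $p>3$, the types~\eqref{I1} and $f_1,f_3,\dots,f_{p-2}$;
\item for $p=3$, the types~\eqref{I1} and~\eqref{I2};
\item for $p=2$, the types~\eqref{I1}, $g$ and $h$.
\end{itemize}
A variety \textit{avoids} a type if it satisfies no identity of that type. To each type we attach an \textit{ambient} variety: the variety of all algebras for~\eqref{I1} and~\eqref{I2}, and $\mathbf G$ for the others.

The proofs in Section~\ref{S:small} show that the ambient variety avoids its type. They also provide a degree $n$, an idempotent $e$ and a subspace $U_0\subseteq eF_n$ such that a subvariety $\mathbf V$ of the ambient variety avoids the type if and only if $e(T(\mathbf V)\cap F_n)\subseteq U_0$. This inclusion is preserved by sums of T-ideals and by adding $\sum_{k>n}F_k$. So the ambient variety has a least subvariety avoiding the type. It is nilpotent, and it is non-distributive by Section~\ref{S:small}.

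By the case analysis in the necessity part, a variety containing none of these least varieties lies in one of the varieties of Theorem~\ref{T}. It is therefore distributive. It remains to show that the least varieties are pairwise incomparable. For this it suffices to find, for each ordered pair of distinct types, a subvariety of the first ambient variety that avoids the first type but not the second.

Let $p\ne3$. Then $\var\{xyzt\}$ avoids~\eqref{I1} and no other type, whereas $\mathbf G$ avoids every type except~\eqref{I1}.

Let $p>3$ and let $j<p$ be odd. Impose on $\mathbf G$ the identities $f_i[(1,1)]\approx0$ for odd $i<j$, and $f_i[(1,-1)]\approx0$ for odd $i$ with $j<i<p$. By~\eqref{ab}, they lie in summands of $F_p(\mathbf G)$ other than $\Omega^{j-1}_p$ and $\Omega^{j+1}_p$. So the resulting variety avoids the type $f_j$ and no other $f_i$.

Let $p=3$. The variety $\mathbf G$ satisfies~\eqref{I2}. It avoids~\eqref{I1}, since its identities of multidegree $(2,1)$ are the multiples of $[[y,x],x]=x^2y+xyx+yx^2$. The variety $\mathbf A_1$ satisfies~\eqref{I1}. Its multilinear identities of degree $3$ are the polynomials
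\[
\lambda_1[x,y]z+\lambda_2[y,z]x+\lambda_3[z,x]y,\qquad\lambda_1+\lambda_2+\lambda_3=0.
\]
Such a polynomial is skew-symmetric in $y,z$ only if $\lambda_1=\lambda_3$, and then it is a multiple of $s$. So $\mathbf A_1$ avoids~\eqref{I2}.

Finally, let $p=2$. Within $\mathbf G$, the multilinear consequences of $x^2y^2\approx0$ in degree $4$ are the multiples of $[x,y][z,t]=st+ts$. So this identity defines a subvariety of $\mathbf G$ avoiding $h$ but not $g$. On the other hand, the consequences of $[c,t]\approx0$ of multidegree $(2,2)$ are spanned by $[xyx,y]$ and $[yxy,x]$, which already vanish in $\mathbf G$. So this identity defines a subvariety of $\mathbf G$ avoiding $g$ but not $h$.
\end{proof}

\end{document}
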